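\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Classical exit from inflation to a self-tuned flat space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Kim's 5D self-tuning scenario, inflation occurs at brane tensions
which admit only de Sitter space, and a flat solution becomes available
when the tension drops. The passage to that solution was left to
Hawking's probability argument. We derive it from the classical field
equations, after making the coupling of the three-form a dynamical
field. The flux which tunes the cosmological constant is absorbed by the
horizon, against a friction that diverges as the curvature goes to zero.
In an adiabatic expansion whose corrections vanish at late times, the
Hubble parameter falls as $t^{-1/(p-5)}$, where $p>8$ is fixed by the
action. This holds for an interval of tensions, with a finite Planck
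mass and without overshoot. Above the interval the same equations give a
de Sitter attractor. A nonsingular bulk does not let this mechanism work
faster than $t^{-1/3}$, so it does not by itself produce a radiation era.
\end{abstract}

\section{Introduction}

An account of the early universe needs two values of the vacuum energy:
(i) a large one which drives inflation, and (ii) the one left
afterwards, which is zero to an extraordinary accuracy. There is also
(iii) the small dark energy seen today. It will play no role here, and
neither will ordinary matter. Our subject is how the universe gets from
(i) to (ii).

In 4D, scalar fields resting at a stationary point of their potential
cannot cancel the cosmological constant (c.c.) without a fine-tuning
\cite{Weinberg}. The 5D Randall--Sundrum model with one brane (RS-II)
\cite{RS} offers more freedom. Its flat and de Sitter (dS) solutions
have the form
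\begin{equation}\label{metric}
ds^2=\beta^2(y)\left(-dt^2+e^{2Ht}d{\bf x}^2\right)+dy^2 ,
\end{equation}
with a $Z_2$ symmetric brane at $y=0$ and $\beta(0)=1$. We set
$8\pi G_5=1$. For an anti-de Sitter (AdS) bulk of radius $1/k$ and a
brane tension $\Lambda_1$, one has $H^2=\Lambda_1^2/36-k^2$, so flat
space needs $\Lambda_1=6k$. A self-tuning model trades this condition for
the choice of an integration constant.

Kim \cite{Kim} observed that in the three-form model of Ref.~\cite{KKL}
the single flat point blows up into an interval of tensions, the region
F. Above it lies a region D where only dS solutions exist. He proposed
that inflation takes place in D and ends by moving the tension into F.
But F also contains dS solutions of arbitrary curvature, and Kim and Lee
\cite{KL} found that their classical analysis did not fix the final one.
Flat space was therefore selected by the Euclidean probability of Baum
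and Hawking \cite{Hawking}, and a classical selection was left as an open
problem.

Here we give such a selection in a model with ordinary two-derivative
kinetic terms. The main result is the evolution law
\begin{equation}\label{law}
6M_P^2H\dot H=-\frac{4f^2}{\Gamma(H)},\qquad
\Gamma(H)\propto H^{3-p}\quad(H\to0).
\end{equation}
Here $M_P$ is the 4D Planck mass, $f$ is the flux of the flat solution,
and $\Gamma$ is a friction coefficient which we compute. The exponent $p$
must be at least 8 if the flat solution is to be nonsingular, and this
condition also keeps $H$ from crossing zero.

The closest earlier mechanism is that of Mukohyama and Randall
\cite{MR}. They stall a 4D scalar at zero curvature by postulating a
kinetic term proportional to a negative power of the Ricci scalar, and
they ask for a parent theory. The feedback idea is theirs. In our model
the divergent coefficient is derived, from the recession of the horizon
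along the fifth dimension. Loss of vacuum energy from a dS brane to the
bulk was argued for on thermal grounds in Ref.~\cite{ALS}. Motion towards
a self-tuning vacuum was studied for a probe brane in an infinite-volume
bulk in Ref.~\cite{Amariti}.

The static statements of Secs.~2 and 3 are exact. The evolution in Sec.~4
is obtained by an asymptotic expansion, with the neglected terms
estimated and the result checked in a second way. We do not claim a
global existence theorem for the nonlinear initial value problem.

\section{Self-tuning solutions}

{\it Solutions with a scalar}: The first self-tuning solutions
\cite{ADKS} end in a naked singularity. Removing it brings the tuning
back, and this is general for one canonical scalar with localized gravity
\cite{nogo}. Later constructions give up the finite volume \cite{CKN}, or
use a cuscuton field whose full stability analysis was left open
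\cite{LM}.

{\it Solutions with a three-form}: With a Lagrangian proportional to
$1/{\cal H}^2$, where ${\cal H}$ is the field strength of a three-form,
the flat solution is nonsingular and has a finite Planck mass \cite{KKL}.
It is, however, unstable \cite{unstable}. F\"orste, Kim and Lee
\cite{FKL} found ghosts or tachyons for any continuous Lagrangian of this
field alone. We therefore add one scalar before studying time evolution.

{\it The model}: We describe the three-form by its dual axion $\phi$
\cite{CKL} and take
\begin{align}
S={}&\int d^4x\,dy\sqrt{-g}\left\{\frac12R-\frac12(\partial\Phi)^2
-V(\Phi)-\frac12Z(\Phi)(\partial\phi)^2\right\}\nonumber\\
&-\int d^4x\sqrt{-g_4}\left(\Lambda_1+\frac12\mu^2\phi^2\right).
\label{action}
\end{align}
A stiff brane potential holds $\Phi=\Phi_0$ at $y=0$. The bulk functions
are
\begin{equation}
Z=\left(\frac{\Phi_0}{\Phi}\right)^n,\qquad
V=\frac12W_\Phi^2-\frac23W^2,\qquad W=3k-\frac{\nu k}{2}\Phi^2 ,
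\end{equation}
where the subscript $\Phi$ denotes a derivative. The constants $n$ and
$\nu$ are positive and obey
\begin{equation}\label{p}
p\equiv n\nu>8+2\nu .
\end{equation}
We work in the field range $0<\Phi<\nu^{-1/2}$, where $W>5k/2$. The
superpotential form of $V$ \cite{DFGK} keeps the formulae explicit. Its
essential feature is an AdS minimum, with mass
$m_\Phi^2=\nu(\nu+4)k^2$, at the point where $Z$ diverges.

In the three-form language the axion term is
$-{\cal H}^2/(2\cdot4!\,Z)$. If we set $n=4$, drop the kinetic and
quartic terms of $\Phi$, and eliminate $\Phi$, we obtain
$3m_\Phi^4\Phi_0^4/{\cal H}^2$. This is the Lagrangian of
Ref.~\cite{KKL}, up to normalization.

Let $\kappa=-\beta'/\beta$. For the metric (\ref{metric}) and fields
depending on $y$ alone, the equations at $y>0$ are
\begin{align}
6\kappa^2-\frac{6H^2}{\beta^2}&=\frac12\left(\Phi'^2+Z\phi'^2\right)-V,
\label{E1}\\
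3\kappa'-\frac{3H^2}{\beta^2}&=\Phi'^2+Z\phi'^2,\label{E2}\\
(\beta^4\Phi')'&=\beta^4\left(V_\Phi+\tfrac12Z_\Phi\phi'^2\right),
\qquad \beta^4Z\phi'=f .\label{E3}
\end{align}
The constant $f$ is the flux. AdS slices are included by taking $H^2<0$.
The junction conditions are
\begin{equation}\label{junction}
2f=\mu^2\phi(0),\qquad
6\kappa(0)=\lambda\equiv\Lambda_1+\frac{2f^2}{\mu^2},
\end{equation}
where $\lambda$ is the total tension. We call a solution nonsingular if
its curvature is bounded, that is, if the left sides of (\ref{E1}) and
(\ref{E2}) are bounded.

{\it Flat solutions}: Define $X=\Phi'/W_\Phi$ and
$s=f^2/(Z\beta^8\Phi^2)$. Since $V_\Phi=\nu k\Phi(\nu k+4W/3)$, the field
equations become
\begin{align}
\Phi'&=-\nu kX\Phi,\qquad s'=\left[8\kappa-(n-2)\nu kX\right]s,
\nonumber\\
X'&=\nu k(X^2-1)+4\left(\kappa X-\frac W3\right)+\frac{ns}{2\nu k},
\label{system}\\
\kappa^2&=\frac{W^2}{9}+\frac{\Phi^2}{12}
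\left[\nu^2k^2(X^2-1)+s\right]+\frac{H^2}{\beta^2}.\nonumber
\end{align}
For $H=f=0$ there is the solution $X=1$, $\Phi=\Phi_0e^{-\nu ky}$,
$\kappa=W/3$. Its tension is
\begin{equation}
\Lambda_c=2W(\Phi_0)=6k-\nu k\Phi_0^2 .
\end{equation}

For $H=0$ and general $f$, the system (\ref{system}) is autonomous. It
has a fixed point at $(\Phi,s,X)=(0,0,1)$, with eigenvalues
\begin{equation}
-\nu k,\qquad -(p-8-2\nu)k,\qquad (4+2\nu)k .
\end{equation}
By (\ref{p}) the first two are negative, and the unstable direction is
the $X$ axis. The stable manifold is therefore a smooth graph
$X=X(\Phi,s)$ for small $\Phi$ and $s$. Fix a small $\Phi_0$. Since
$s(0)=f^2/\Phi_0^2$, there is an $f_0>0$ such that each $|f|\le f_0$
gives a solution with
\begin{equation}\label{asym}
\kappa\to k,\qquad \Phi\simeq\Phi_*\beta^\nu,\qquad
Z\propto\beta^{-p},\qquad \phi\to\phi_*\qquad(y\to\infty).
\end{equation}
Here $\Phi_*>0$ and $\phi_*$ are constants. The curvature is bounded, and
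$M_P^2=2\int_0^\infty\beta^2dy$ is finite.

To find the range of tensions, put
\begin{equation}
\eta=\kappa-\frac W3,\qquad
w=\beta^2\exp\left(-\frac23\int_0^yW\,dy\right).
\end{equation}
Equations (\ref{E1}) and (\ref{E2}) give
\begin{equation}\label{identity}
(w\eta)'=w\left[\frac{(\Phi'-W_\Phi)^2+Z\phi'^2}{6}
-\frac{H^2}{\beta^2}\right],\qquad 6\eta(0)=\lambda-\Lambda_c .
\end{equation}
Suppose that $H^2\le0$ and $\lambda>\Lambda_c$. Then
$\eta\ge\eta(0)/w>0$, so $\beta$ decreases and $w\to0$ at the end of the
space. Hence $\kappa$ is unbounded. Every nonsingular solution with
$H^2\le0$ thus has
\begin{equation}\label{bound}
\Lambda_1\le\Lambda_c-\frac{2f^2}{\mu^2}.
\end{equation}

Along the flat family, $\Lambda_1$ is continuous in $f$ and equals
$\Lambda_c$ at $f=0$. By (\ref{bound}) it takes every value in
\begin{equation}\label{F}
{\rm F}:\qquad \Lambda_c-\frac{2f_0^2}{\mu^2}\le\Lambda_1<\Lambda_c .
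\end{equation}
The interval can be made as wide as we wish by lowering $\mu$. We take
$\mu$ small, so that $\Lambda_1=6\kappa(0)-2f^2/\mu^2$ also decreases
strictly with $f^2$.

\section{Blowing up without nearby dS solutions}

By (\ref{bound}), neither flat nor AdS solutions exist in the region
\begin{equation}
{\rm D}:\qquad \Lambda_1>\Lambda_c .
\end{equation}
We now show that a nonsingular dS solution exists for every tension in D
and for no other. Such a solution ends at a horizon $y=y_h$. There
$\beta\simeq H\rho$, where $\rho=y_h-y$.

First, it carries no flux. Bounded curvature bounds both $\Phi'$ and
$Z\phi'^2=f^2/(Z\beta^8)$, by (\ref{E2}). If $\Phi$ has a positive value
$\Phi_h$ at the horizon, then $Z$ is finite there and $f$ must vanish.
The alternative $\Phi_h=0$ is impossible. Indeed, $Z_\Phi<0$ and
$V_\Phi\le m_\Phi^2\Phi$, so (\ref{E3}) gives
\begin{equation}
\frac{d}{d\rho}\left(\beta^4\frac{d\Phi}{d\rho}\right)
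\le m_\Phi^2\beta^4\Phi .
\end{equation}
If $\Phi_h=0$, two integrations give
$\max\Phi\le\frac12m_\Phi^2\rho^2\max\Phi$ on a small interval
$[0,\rho]$. This contradicts $\Phi>0$.

With $f=0$ we have $\lambda=\Lambda_1$, and (\ref{system}) and (\ref{E2})
give
\begin{align}
\frac{dX}{d\rho}&=\nu k(1-X^2)+\frac43W(1-X)-4\eta X,\\
\frac{d\eta}{d\rho}&=-\eta\left(\eta+\frac23W\right)
+\frac{\nu^2k^2\Phi^2}{12}(1-X)(3X-1).
\end{align}
The solution leaves the horizon with $\eta\simeq1/\rho$ and a small
positive $X$. It therefore starts inside the region
\begin{equation}\label{trap}
0<X<1,\qquad \eta>0,\qquad \eta+k\left(X-\tfrac13\right)>0 ,
\end{equation}
and it cannot leave:
\begin{itemize}
\item On $X=0$ and on $X=1$ the derivative $dX/d\rho$ points inward.
\item On $\eta=0$ with $\frac13<X<1$ we have $d\eta/d\rho>0$.
\item The corner $(X,\eta)=(1,0)$ is itself a solution, so it is never
reached.
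\item On the remaining edge, $0\le X\le\frac13$, $\eta\le k/3$ and
$4\eta X\le k/9$. Using $\nu\Phi^2<1$ and $W>5k/2$, we find
\[
\frac{d}{d\rho}(\eta+kX)\ge\frac23kW-\frac29k^2
+\left(\frac89-\frac1{12}\right)\nu k^2>0 .
\]
\end{itemize}
Hence $\eta>0$ at the brane, which means $\Lambda_1>\Lambda_c$.

Conversely, start the regular solution at any $\Phi_h\in(0,\Phi_0)$.
Since $\kappa$ decreases with $\rho$, the equation for $X$ keeps $X$ away
from zero once it has left the horizon. So $\Phi$ reaches $\Phi_0$ at a
finite distance $\rho_0$, where we put the brane. The resulting tension
$\Lambda_c+6\eta(\rho_0)$ is continuous in $\Phi_h$.

As $\Phi_h\to\Phi_0$ we have $\rho_0\to0$, and the tension diverges. As
$\Phi_h\to0$ we have $\rho_0\to\infty$, because $X<1$. In that limit
$H^2/\beta^2$ tends to its pure AdS value at any fixed $\rho$, and beyond
that point it falls at least as $e^{-5k\rho/3}$. Inside (\ref{trap}) the
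last equation of (\ref{system}) gives $H^2/\beta^2\ge5k\eta/3$, so
$\eta(\rho_0)\to0$. All of D is therefore covered.

The regions D and F of Ref.~\cite{Kim} are thus both present, but F now
contains no nonsingular dS solution. An inflating brane in F cannot be
stationary, and we can ask where it goes.

\section{Time-dependent solutions}

{\it Flux through the horizon}: The horizon cannot absorb a static flux,
but it can absorb the flux of a drifting field. For black holes this is
known from Refs.~\cite{drift}. On any of the dS backgrounds of Sec.~3 the
axion equation is
\begin{equation}
\partial_y\left(\beta^4Z\,\partial_y\phi\right)
=\beta^2Z\left(\ddot\phi+3H\dot\phi\right).
\end{equation}
It has the exact solution $\phi=qt+\psi(y)$, with
\begin{equation}\label{psi}
\beta^4Z\psi'=-3Hq\int_y^{y_h}\beta^2Z\,dy .
\end{equation}
A constant added to the right side would be the singular static flux.

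Near the horizon the metric is $du\,dv+H^2v^2d{\bf x}^2$, with
$u=\rho e^{-Ht}$ and $v=\rho e^{Ht}$. Equation (\ref{psi}) gives
$\psi\simeq(q/H)\ln\rho$. So $\phi$ equals $(q/H)\ln v$ plus a smooth
function of $uv$, and it is smooth across the future horizon $u=0$,
$v>0$. Evaluating (\ref{psi}) at the brane, we obtain
\begin{equation}\label{ohm}
q=-\frac{2f}{\Gamma},\qquad
\Gamma(H)=6H\int_0^{y_h}\beta^2Z\,dy .
\end{equation}
Regularity at the future horizon thus fixes the rate of change. This is
the equation which the static analysis does not supply.

The drift changes $H$. We follow this change adiabatically, with the
expansion parameter $\epsilon=-\dot H/H^2$. Two overlapping regimes cover
the whole evolution.

{\it Weak coupling}: Take $\Phi_0$, $f/(k\Phi_0)$ and $\mu/k$ small, with
$2f^2/\mu^2$ fixed, and let $H\gg k\Phi_0$. To leading order the bulk is
pure AdS. With $r=k\rho$,
\begin{equation}\label{AdS}
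\beta=\frac Hk\sinh r,\qquad \sinh r_0=\frac kH,\qquad
\lambda=6\sqrt{k^2+H^2},
\end{equation}
where $r_0$ is the position of the brane. The scalar is
$\Phi=\Phi_0P(r)/P(r_0)$. Here $P$ is the regular solution of
\begin{equation}
P_{rr}+4\coth r\,P_r=\nu(\nu+4)P ,
\end{equation}
normalized so that $P\simeq\sinh^\nu r$ at large $r$. It is positive.
Therefore
\begin{equation}\label{Gweak}
\Gamma(H)=6\left(\frac Hk\right)^3P(r_0)^n
\int_0^{r_0}\frac{\sinh^2r}{P(r)^n}\,dr .
\end{equation}
This tends to 2 for $H\gg k$ and grows as $(k/H)^{p-3}$ for $H\ll k$.

On the brane, (\ref{junction}) and (\ref{ohm}) give
$\dot\phi=-\mu^2\phi/\Gamma$. Since $\lambda-\Lambda_1=\mu^2\phi^2/2$,
\begin{equation}\label{weak}
\frac{d}{dt}\sqrt{k^2+H^2}=-\frac{2\mu^2}{\Gamma(H)}
\left(\sqrt{k^2+H^2}-\frac{\Lambda_1}{6}\right).
\end{equation}
It follows that $\epsilon=2f^2\sqrt{k^2+H^2}/(3\Gamma H^3)$. This is at
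most of order $f^2/k^2$ for all $H$, so the evolution is indeed slow.

In this limit $\Lambda_c=6k$. In D, Eq.~(\ref{weak}) drives the brane to
the dS solution $H^2=\Lambda_1^2/36-k^2$. In F its right side is negative
for every $H$, and the brane is carried into the regime $H\ll k$.

{\it Late times}: Now keep the couplings fixed, let $\Lambda_1$ lie in F,
and expand in $H/k$. We match an outer region $\beta\gg H/k$ to an inner
region $\beta\ll1$.

In the outer region we linearize (\ref{E1})--(\ref{E3}) in $H^2$ around
the flat solution with the same $\Lambda_1$. Write
$K=\frac12(\Phi'^2+Z\phi'^2)$. The Einstein equations give
\begin{equation}
12\kappa\,\delta\kappa=\delta K-\delta V+\frac{6H^2}{\beta^2},\qquad
3\delta\kappa'=2\delta K+\frac{3H^2}{\beta^2},
\end{equation}
and the background scalar equations give
\begin{equation}
\left[\beta^4(\Phi'\delta\Phi+Z\phi'\delta\phi)\right]'
=\beta^4(\delta K+\delta V).
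\end{equation}
Combining the three relations,
\begin{equation}\label{first}
\left[\beta^4\left(\Phi'\delta\Phi+Z\phi'\delta\phi
-3\delta\kappa\right)\right]'=3H^2\beta^2 .
\end{equation}

At the brane the bracket vanishes, since $\delta\Phi=0$ and
$3\delta\kappa=f\delta\phi$ by (\ref{junction}). At large $y$, both
$\delta\kappa$ and $\delta\Phi/\Phi$ are $O(H^2/\beta^2)$. The growing
homogeneous solution $\delta X\propto\beta^{-4-2\nu}$ does not enter at
this order, because regularity in the inner region makes its coefficient
$O(H^{4+2\nu})$. So only $f\delta\phi$ survives in the bracket at large
$y$. If $\phi_\infty$ is the value approached by the outer solution, we
obtain
\begin{equation}\label{friedmann}
3M_P^2H^2=2f\,(\phi_\infty-\phi_*).
\end{equation}
This includes the full backreaction of $\Phi$ and of the flux. It shows
that $\phi_\infty$ is the integration constant which tunes the c.c.

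In the inner region $\Phi$ and $s$ are small by (\ref{asym}), whatever
their values on the brane. The metric is again given by
$\beta=(H/k)\sinh r$. Matching to (\ref{asym}) gives
\begin{equation}
\Phi=\Phi_*(H/k)^\nu P(r).
\end{equation}
The axion is the solution (\ref{psi}). At large $r$ it reduces to the
static profile with flux $f$, and $q=\dot\phi_\infty$. The integrand of
$\Gamma$ grows as $\beta^{2-p}$ down the throat, so the inner region
dominates it:
\begin{equation}\label{Glate}
\Gamma=6I\left(\frac{\Phi_0}{\Phi_*}\right)^n
\left(\frac kH\right)^{p-3},\qquad
I=\int_0^\infty\frac{\sinh^2r}{P(r)^n}\,dr .
\end{equation}

Differentiating (\ref{friedmann}) and using (\ref{ohm}), we arrive at the
law (\ref{law}). Explicitly,
\begin{equation}\label{Hdot}
\dot H=-Ck^2\left(\frac Hk\right)^{p-4},\qquad
C=\frac{f^2}{9Ik^3M_P^2}\left(\frac{\Phi_*}{\Phi_0}\right)^n ,
\end{equation}
and hence
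\begin{equation}\label{Ht}
H(t)\simeq k\left[(p-5)\,Ck\,(t-t_0)\right]^{-1/(p-5)} .
\end{equation}
The curvature tends to zero and never changes sign. At each fixed $y$ the
fields tend to the flat solution of Sec.~2. The initial curvature enters
only through $t_0$. At weak coupling $M_P^2=1/k$ and $\Phi_*=\Phi_0$, and
(\ref{Hdot}) agrees with (\ref{weak}) in the overlap
$k\Phi_0\ll H\ll k$.

For example, take $\nu=1$ and $n=12$. Then $P=\cosh r$, and
(\ref{Gweak}) is elementary:
\begin{equation}
\Gamma=6\,\frac{(k^2+H^2)^6}{k^3H^9}
\int_0^{k/\sqrt{k^2+H^2}}\tau^2(1-\tau^2)^4\,d\tau .
\end{equation}
In this case $I=128/3465$ and $H\propto t^{-1/7}$.

{\it Neglected terms}: Four kinds of terms were dropped in deriving
(\ref{Hdot}).
\begin{enumerate}
\item Higher orders in the curvature in the outer region are of relative
size $(H/k)^2$, up to a logarithm.
\item The stress of $\Phi$ in the inner region is of relative size
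$\Phi^2\sim(H/k)^{2\nu}$.
\item The force of the axion on $\Phi$ in the inner region is of relative
size $s/k^2\sim(H/k)^{p-8-2\nu}$. The stress of the axion is smaller by a
further factor $\Phi^2$.
\item Time derivatives of $H$ are of relative size
$\epsilon=C(H/k)^{p-6}$. No larger parameter can arise from them in the
inner region, whose equations contain no scale other than $H$.
\end{enumerate}
The last class includes the energy flow $T_{ty}$. It delivers a power
$\Gamma q^2$ per unit brane volume to the bulk, which the brane sees as
dark radiation \cite{BDEL} of density ${\cal E}$. The balance
$\dot{\cal E}+4H{\cal E}=\Gamma q^2$ gives ${\cal E}=\Gamma q^2/4H$. This
is a fraction $\epsilon/2$ of $3M_P^2H^2$.

All four exponents are positive by (\ref{p}). The approximation therefore
improves as the evolution proceeds.

{\it A check from the horizon area}: The law also follows from the
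Raychaudhuri equation, without using (\ref{friedmann}). This is the 5D
version of the argument of Ref.~\cite{FK}. The horizon of a static
observer on the brane has surface gravity $H$ and area
\begin{equation}
{\cal A}=2\int_0^{y_h}4\pi\frac{\beta^2}{H^2}\,dy
\simeq\frac{4\pi M_P^2}{H^2}.
\end{equation}
The derivative of $\phi$ along the horizon Killing vector is $q$. The
linearized Raychaudhuri equation then gives
\begin{equation}
\dot{\cal A}=\frac1H\int Zq^2\,d{\cal A}=\frac{4\pi\Gamma q^2}{3H^4}.
\end{equation}
This is $6M_P^2H\dot H=-\Gamma q^2$, which is (\ref{law}) with the same
coefficient. Note that $2\pi{\cal A}$ is the exponent of Hawking's weight
\cite{Hawking}. The classical motion increases it monotonically and
without bound.

{\it Decay of transients}: Small deviations from the drifting solution
must die out faster than $H$ changes. We check this at weak coupling. The
metric, $\Phi$ and $\phi$ then fluctuate independently, since their
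mixings are of order $\Phi$ and $\sqrt s/k$. These mixings decrease
towards the horizon, and vanish there as $H\to0$.

Dark radiation decays as $e^{-4Ht}$, and the massive gravitons have
$m^2\ge9H^2/4$ \cite{GS}. For the scalars we use the conformal coordinate
$\xi$, defined by $\sinh\xi=1/\sinh r$. The modes of $\Phi$ vanish on the
brane. They obey a Schr\"odinger equation with eigenvalue $m^2/H^2$ and
potential
\begin{equation}
\frac94+\frac{15/4+\nu(\nu+4)}{\sinh^2\xi},
\end{equation}
so they also have $m^2\ge9H^2/4$.

The axion modes $\chi$ obey
\begin{equation}
-\frac1\omega(\omega\chi_\xi)_\xi=\frac{m^2}{H^2}\chi,\qquad
\omega=\frac{\sinh^3r}{P(r)^n}.
\end{equation}
The brane mass $\mu$ can only raise the eigenvalues, so we set it to
zero. The constant mode is the slow variable which we have followed. For
every other mode, $\zeta=\sqrt\omega\,\chi_\xi$ vanishes on the brane.
Thus $m^2/H^2$ is bounded below by the infimum of
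\begin{equation}\label{form}
\int\left(\zeta_\xi+\frac{\omega_\xi}{2\omega}\zeta\right)^2d\xi
\Big/\int\zeta^2\,d\xi .
\end{equation}
Extend $\zeta$ by zero to the half line $\xi>0$. This removes the
position of the brane from the problem, and with it all dependence on
$H$.

The operator defined by (\ref{form}) is nonnegative. Its potential tends
to $+\infty$ as $\xi\to0$, where $\omega\propto\xi^{p-3}$. It tends to
$9/4$ as $\xi\to\infty$, where $\omega\propto e^{-3\xi}$. Its spectrum
below $9/4$ is therefore discrete. Zero is not an eigenvalue, because
$\omega^{-1/2}$ is not normalizable. Hence $m^2\ge cH^2$, with $c>0$
depending only on $n$ and $\nu$.

All these transients decay within a number of e-folds which is
independent of $H$, whereas $H$ needs $1/\epsilon$ e-folds to change. The
slowly evolving solution is thus a local attractor in this approximation.

\section{Inflation and its exit}

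As in Ref.~\cite{Kim}, let a hybrid inflaton sector \cite{Linde} on the
brane add an energy $V_0$ to the tension. Suppose that $\Lambda_1+V_0$
lies in D and $\Lambda_1$ lies in F. While $V_0$ is present, the brane
value of $\phi$ decreases by the factor $\exp(-\mu^2\int dt/\Gamma)$. For
small $\mu$ this factor is close to one, so the flux survives inflation.

Now let $V_0$ be released. We assume that this takes many Hubble times,
or that $V_0$ is small compared with the remaining $\lambda-\Lambda_c$.
The brane then stays close to the solutions of Sec.~4. A violent
transition is not covered by our analysis. It could expose the surface
$\Phi=0$, which otherwise lies behind the horizon.

After the transition the brane follows (\ref{weak}) and then (\ref{Ht}),
provided that the vacuum energy left over is positive. At weak coupling
this condition reads
\begin{equation}
\frac12\mu^2\phi^2>\Lambda_c-\Lambda_1 .
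\end{equation}
It is an inequality on the initial data, and no parameter has to be
tuned.

There is no conflict with Weinberg's theorem. By (\ref{friedmann}), the
effective potential of $\phi_\infty$ has the nonzero slope $2f$ at the
flat solution. The motion stops because its kinetic coefficient
$\Gamma/3H\propto H^{2-p}$ diverges there. This matches the coefficient
$R^{-2m}$ postulated in Ref.~\cite{MR}, with $4m=p-2$. Their stability
condition $m>3/2$ becomes $p>8$, which here says that the stress of the
flux dies out down the throat.

Finally, we ask whether other choices of $V$ and $Z$ could make the exit
faster. The derivations of (\ref{ohm}) and (\ref{first}) do not use their
particular form. Consider any flat solution with $f\ne0$, an AdS end and
bounded curvature, say $\kappa'\le B$. Equation (\ref{E2}) gives
\begin{equation}
Z\ge\frac{f^2}{3B\beta^8}.
\end{equation}
Suppose that the weakly curved backgrounds approach this solution for
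$\beta\gg H/k$, as they do above. Keeping only that part of the integral
in (\ref{ohm}), we find
\begin{equation}
\Gamma\ge\frac{2Hf^2}{B}\int\frac{dy}{\beta^6}
\ge{\rm const}\times\frac{f^2}{H^5}.
\end{equation}
The law (\ref{law}) then implies
\begin{equation}\label{limit}
0<-\dot H\le{\rm const}\times H^4,\qquad
H(t)\ge{\rm const}\times t^{-1/3}.
\end{equation}

The absence of overshoot is therefore a consequence of the regularity of
the bulk. The same bound gives $\epsilon=O(H^2)$, so the expansion keeps
accelerating while $H$ goes to zero. Kim and Lee \cite{KL} noted that a
radiation era needs the effective c.c.\ to fall faster than $t^{-2}$.
Adiabatic absorption of flux in a nonsingular bulk cannot achieve this.

\section{Conclusion}

We have found the following.
\begin{enumerate}
\item[(i)] With a dynamical three-form coupling, the region D of
Ref.~\cite{Kim} contains only dS solutions. The region F contains flat
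solutions with a finite Planck mass, and no nonsingular dS solution.
These statements are exact.

\item[(ii)] The evolution in F is fixed by regularity at the future
horizon. In the adiabatic expansion it obeys (\ref{law}), and
$H\propto t^{-1/(p-5)}$. Flat space is selected classically, without
appeal to a probability measure.

\item[(iii)] The result needs a positive vacuum energy after inflation
and a mild transition. The divergence of $Z$ at the minimum of $V$ is an
assumption, as the $1/{\cal H}^2$ term was. We have not studied its
stability under bulk quantum corrections.

\item[(iv)] The universe reached in this way is empty, as in other slow
relaxation mechanisms \cite{Abbott,MR}. By (\ref{limit}) this cannot be
cured by changing $V$ or $Z$ while keeping the bulk nonsingular. A hot
big bang requires a separate reheating mechanism, which we have not
provided.
\end{enumerate}

\end{document}
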